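\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\To}{\Rightarrow}
\newcommand{\topic}[1]{\par\smallskip\noindent\textbf{#1:}\ }

\title{Regular-Oriented Word Equations with Length Constraints,\\
Solved Forms, and Presburger Arithmetic with Divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A word equation is regular-oriented if no variable is repeated on either side
and the variables common to both sides appear in the same order. Lin and
Majumdar proved that such equations remain decidable under length constraints.
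They placed the problem in NP with an oracle for existential Presburger
arithmetic with divisibility (PAD), and in PSPACE with a PAD oracle when regular
constraints are added; both problems are in NEXP. Their proof builds a counter
system, shows that it is flat, and accelerates its cycles. We give a short proof
of the same theorem, with the same bounds, that uses no counter systems. Four
rewriting rules, each of which shortens the equation, bring it into a solved
form. A pumping lemma then turns every line of the solved form into one
divisibility constraint. The same argument covers the cases with and without
regular constraints.
\end{abstract}

\section{Introduction}

A word equation asks for values of string variables that make two given
concatenations of constants and variables equal. Makanin \cite{Mak77} showed
that the existence of such values is decidable. Applications in program analysis
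also require \emph{length constraints}, which are arithmetic conditions on the
lengths of the values, and \emph{regular constraints}, which confine the values
to regular languages. Decidability with length constraints was open for decades,
and a recent preprint of Gambhir \cite{Gam26} answers it in the negative. It is
therefore useful to understand why particular fragments are decidable.

One such fragment consists of the \emph{regular-oriented} (or regular-ordered)
equations of Day, Manea and Nowotka \cite{DMN17}, which are NP-hard even without
constraints. Day, Ganesh, He, Manea and Nowotka \cite{DGHMN18} handled length
and regular constraints when every variable occurs on both sides. Lin and
Majumdar \cite{LM21} settled the whole class by a reduction to existential
Presburger arithmetic with divisibility (PAD). Day and Konefal \cite{DK25} have
since treated a different fragment, quadratic equations in two variables, and
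PAD is now known to be NEXP-complete \cite{BCP26}.

The proof in \cite{LM21}, the only one we know for the whole class, turns the
graph of the Nielsen transformation into a counter system. It classifies the
cycles of this system, proves flatness, bounds the lengths of paths, and
accelerates the cycles in PAD. For regular constraints, flatness and
acceleration are established a second time, in a system with exponentially long
cycles, and an algorithm for Parikh images \cite{KT10} is adapted to run in
polynomial space. In this paper we prove the theorem of Lin and Majumdar
(Theorem~\ref{th:main} below) from two elementary observations instead.

The first is that cycles can be avoided altogether. Suppose that the equation
reads $uxL=xR$. Orientedness forces every variable of $u$ to occur only once in
the equation. We may therefore cut $u$ into $pq$ at the cost of a single extra
symbol, put $x\in(pq)^*p$, and continue with $qpL=R$. This equation is
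regular-oriented and \emph{shorter}, since both copies of $x$ are gone. After
linearly many steps, all that remains is a list of acyclic definitions.

The second is that such a list can be translated into PAD line by line. The same
pumping lemma applies to a power $x\in u^*v$ and to a free variable
$x\in A^*$. It depends on the regular constraints only through the size of their
monoid, so that the NP bound and the PSPACE bound come from one algorithm. The
only results we import are the NEXP upper bound for PAD and Savitch's theorem,
both of which are also used in \cite{LM21}.

The ingredients have well-known origins. The substitution $x\in(pq)^*p$ is the
solution of the conjugacy equation by Lyndon and Sch\"utzenberger \cite{LS62}.
Its closest earlier use is in \cite{DGHMN18}, where the two copies of a variable
are offset by a short constant word. In our setting the offset contains
variables, and the point is that it can be rotated symbolically. Power
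substitutions have also been added to the Nielsen transformation in a string
solver \cite{ESBK26}. Our rotation step does the work of one cycle of
\cite{LM21} together with its exit, and the idea of expressing repetition by
divisibility is theirs. Boolean matrices are the standard tool for regular
constraints (see \cite{DR99}), and the pumping lemma is a variant of the
argument behind Chrobak's normal form \cite{Chr86}.

\section{Preliminaries}

\topic{Word equations}
Let $A$ be a finite alphabet of constants and $V$ a finite set of variables. The
empty word is $\epsilon$. An \emph{assignment} is a morphism
$\sigma:(A\cup V)^*\to A^*$ that fixes the constants. It \emph{solves} the
equation $E$ given by $L=R$, where $L,R\in(A\cup V)^*$, if
$\sigma(L)=\sigma(R)$. The length of $E$ is $|E|=|L|+|R|$. A variable of $E$ is
\emph{shared} if it occurs on both sides, and \emph{private} otherwise.

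The equation is \emph{regular-oriented} if no variable occurs twice on the same
side and the shared variables occur in the same order on both sides. This is
equivalent to the definition in \cite{LM21}, which asks for a total order on $V$
in which the variables of each side increase: the private variables can be
inserted between consecutive shared ones.

\topic{Constraints}
A \emph{regular constraint} requires $\sigma(x)$ to be accepted by a given
nondeterministic finite automaton (NFA) without $\epsilon$-transitions. A
variable may carry several of these. A \emph{length constraint} is an
existential Presburger formula $\theta$ whose free variables are symbols $|x|$,
interpreted as $|\sigma(x)|$; see Remark~\ref{rm:quant} for arbitrary
quantifiers. An \emph{instance} $(E,S,\theta)$ consists of an equation, a finite
set of regular constraints and a length constraint. It is \emph{satisfiable} if
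one assignment satisfies all three. The \emph{length abstraction} of a set of
conditions is the set of vectors $(|\sigma(x)|)_x$, where $\sigma$ ranges over
their solutions.

\topic{Linear arithmetic with divisibility}
PAD formulas are existential formulas over $\N$ with atoms $f=g$, $f\le g$ and
$f\mid g$, where $f,g$ are linear terms with integer coefficients in binary.
Their satisfiability is decidable \cite{Bel80,Lip78} and belongs to NEXP
\cite{LOW15}. For terms $c,d,e$ with nonnegative coefficients, the condition
$e\in c+d\,\N$ is expressed by the PAD formula
\[
  e=c\ \vee\ (c<e\ \wedge\ 0<d\ \wedge\ d\mid e-c).
\]

\section{Solving Regular-Oriented Word Equations}
\label{sec:solve}

In this section equations contain no constants. Constants will be turned into
regular constraints in Section~\ref{sec:main}.

\subsection{Solved forms}

A \emph{definition} of a variable $x$ is a condition of the form
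\[
  x\in u^*v\quad(u,v\in V^*)\qquad\text{or}\qquad x\in A^*.
\]
An assignment $\sigma$ satisfies the former if $\sigma(x)=\sigma(u)^k\sigma(v)$
for some $k\in\N$, and it always satisfies the latter. We write $x=v$ for
$x\in\epsilon^*v$. A \emph{solved form} is a list of definitions of distinct
variables, in which every variable on a right-hand side is defined later in the
list.

\begin{proposition}\label{pr:solved}
There is a nondeterministic polynomial-time algorithm that, given a
constant-free regular-oriented equation $E$ over $V$, outputs a solved form that
defines all of $V$ and some fresh variables. An assignment on $V$ solves $E$ if
and only if it extends to a solution of one of the possible outputs.
\end{proposition}

\subsection{Rewriting rules}

The algorithm uses the four rules below, each of which may also be applied with
the two sides exchanged. Here $x,y$ are variables of the current equation,
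$y',y''$ are fresh variables, and $u_1,u_2,L,R$ are possibly empty words. Each
step records the definitions on its right, in the order shown.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{lr@{\ \To\ }ll}
\text{(erase)}  & E & E[\epsilon/x] & x=\epsilon\\
\text{(cancel)} & (xL=xR) & (L=R) & \text{none}\\
\text{(split)}  & (xL=yR) & (L=y'R) & y=xy'\\
\text{(rotate)} & (u_1yu_2\,xL=xR) & (y''u_2u_1y'L=R)\quad
                & x\in(u_1yu_2)^*u_1y',\ \ y=y'y''
\end{array}
\]
The rule (split) is allowed only if both $x$ and $y$ are private.

\begin{lemma}\label{lm:step}
Let $E$ be constant-free and regular-oriented.
\begin{enumerate}
\item[(a)] Suppose that a step $E\To E'$ records the list $D$. Then $E'$ is
regular-oriented, is shorter than $E$, and contains no variable defined in $D$.
An assignment satisfying $D$ solves $E$ if and only if it solves $E'$.
\item[(b)] If $\sigma$ solves $E$ and $|E|>0$, then there is a step from $E$
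whose recorded definitions are satisfied by an extension of $\sigma$ to the
fresh variables.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In (rotate), all variables of $u=u_1yu_2$ are private, because a shared one
would precede $x$ on the left and follow $x$ on the right. Hence a rule can only
delete all occurrences of a variable, insert one occurrence of a fresh variable,
or move private variables within their side. These operations keep the equation
regular-oriented. The defined variables are among those deleted, and every rule
deletes more symbols than it inserts; for (rotate), the counts are three and
two.

The equivalence is clear for (erase) and (cancel), and for (split) it follows by
cancelling $\sigma(x)$. For (rotate), put $p=\sigma(u_1y')$ and
$q=\sigma(y''u_2)$. Then $D$ gives $\sigma(u)=pq$ and $\sigma(x)=(pq)^kp$ for
some $k$. Thus $\sigma(u)\sigma(x)=\sigma(x)qp$, and $\sigma$ solves $E$ exactly
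when $\sigma(x)\,qp\,\sigma(L)=\sigma(x)\sigma(R)$. Cancelling $\sigma(x)$
yields $E'$.

(b) If $\sigma$ maps a variable of $E$ to $\epsilon$, use (erase). Otherwise,
both sides of $E$ are nonempty. If both begin with a private variable, then the
value of one of these is a prefix of the value of the other, and we use (split).

In the remaining case $E$ is, up to symmetry, of the form $uxL=xR$. If
$u=\epsilon$, use (cancel). Otherwise $\sigma(u)\neq\epsilon$. The equation
shows that $\sigma(x)$ is a prefix of $\sigma(u)\sigma(x)$, and hence, by
induction, of $\sigma(u)^j\sigma(x)$ for every $j$. Taking $j$ large, we get
$\sigma(x)=\sigma(u)^kp$ for some $k\in\N$ and some prefix $p$ of $\sigma(u)$.
Write $u=u_1yu_2$ so that $p=\sigma(u_1)p'$ for a prefix $p'$ of $\sigma(y)$.
Now use (rotate), with $\sigma(y')=p'$ and with $\sigma(y'')$ the rest of
$\sigma(y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:solved}]
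Apply rules nondeterministically until the equation is $\epsilon=\epsilon$. By
Lemma~\ref{lm:step}(a), this takes at most $|E|$ steps. List the definitions in
the order in which they were recorded, and append $z\in A^*$ for every variable
$z$, original or fresh, that has none. Once a variable has been defined, it is
never mentioned again, so the list is a solved form. By (a), each of its
solutions solves $E$. Conversely, given a solution of $E$, (b) supplies a step
and an extension of the solution, which by (a) solves the next equation.
Repeating this produces a solution of an output.
\end{proof}

\begin{example}\label{ex:run}
Consider $axy=ybz$, and treat the constants $a,b$ as private variables with
fixed values. A rotation records $y\in(ax)^*ax'$ and $x=x'x''$, and leaves
$x''ax'=bz$. A split records $x''=bx'''$ and leaves $x'''ax'=z$. Three more
splits and one erasure amount to $z=x'''ax'$. Writing $f,g\in A^*$ for the
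values of $x',x'''$, this run describes the solutions
\[
  \sigma(x)=fbg,\qquad \sigma(y)=(afbg)^kaf,\qquad \sigma(z)=gaf
  \qquad(k\in\N).
\]
\end{example}

\section{Reduction to Divisibility Constraints}
\label{sec:reduce}

Let $T$ be a solved form and $S$ a set of regular constraints on its variables.
Let $Q$ be the disjoint union of the state sets of the automata in $S$. For
$w\in A^*$, let $\mu(w)$ be the Boolean $Q\times Q$ matrix whose entry $(i,j)$
says whether $w$ labels a path from $i$ to $j$. Then $\mu$ is a monoid morphism,
and whether $w$ satisfies a constraint of $S$ can be read off from $\mu(w)$.

\begin{proposition}\label{pr:pad}
There is a nondeterministic algorithm that takes $T$, $S$ and an upper bound $N$
on the number of values of $\mu$, and either rejects or outputs a PAD formula.
The length abstraction of $(T,S)$ is the union of the sets defined by the
possible outputs. If $(T,S)$ has size $n$, then the running time is polynomial
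in $n$ and $N$, while the space and the size of the output are polynomial in $n$
and $\log N$.
\end{proposition}

We begin with the pumping lemma.

\begin{lemma}\label{lm:pump}
Let $B$ be an alphabet, and let $h$ be a morphism from $B^*$ to a monoid that
takes at most $N$ values. For every $w\in B^*$ there are $r,s,t\in B^*$, each of
length at most $N^2$, with
\[
  h(rs)=h(r),\qquad h(rt)=h(w),\qquad |w|\in|rt|+|s|\,\N .
\]
\end{lemma}

\begin{proof}
If $|w|<N$, take $r=w$ and $s=t=\epsilon$. Otherwise, two of the $N+1$ shortest
prefixes of $w$ have the same image, so $w=rst_0$ with $h(rs)=h(r)$,
$s\neq\epsilon$ and $|rs|\le N$. Let $t$ be a shortest word with $h(t)=h(t_0)$
and $|t|\equiv|t_0|\pmod{|s|}$. No two prefixes of $t$ agree both in their image
and in their length modulo $|s|$, since we could otherwise delete the factor
between them. Thus $|t|<N|s|\le N^2$. Finally, $h(rt)=h(rst_0)=h(w)$, and
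$|w|-|rt|=|s|+(|t_0|-|t|)$ is a nonnegative multiple of $|s|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:pad}]
Write every definition as $x\in B^*v$, where either $B=\{u\}$, or $B=A$ and
$v=\epsilon$. We regard $B$ as an alphabet and call its letters \emph{blocks}. A
word over $B$ also denotes the concatenation of its blocks. In both cases, any
assignment maps all blocks of $B$ to words of the same length.

For a word $w$ of constants and variables, let $\ell(w)$ be the linear term
obtained by adding $1$ for each occurrence of a constant and $|y|$ for each
occurrence of a variable $y$. The algorithm gives each variable $y$ a matrix
$m(y)$. We put $m(a)=\mu(a)$ for $a\in A$ and extend $m$ multiplicatively to
words. The definitions are processed from last to first, so that when
$x\in B^*v$ is reached, $m$ is already known on $B$ and on $v$. The algorithm
then does the following.
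\begin{enumerate}
\item Guess $r,s,t\in B^*$, of at most $N^2$ blocks each. Reject unless
$m(rs)=m(r)$.
\item Set $m(x)=m(rtv)$. Reject unless this matrix satisfies the regular
constraints on $x$.
\item Add the conjunct $\;|x|\in\ell(rtv)+\ell(s)\,\N\;$ to the output.
\end{enumerate}
The words $r,s,t$ are guessed one block at a time. For each of them we store
only its matrix, its term and a block counter, with numbers in binary. All these
numbers are $O(nN^2)$, which gives the stated resource bounds.

Suppose that a vector $(n_x)_x$ satisfies an output. We construct $\sigma$ in
the order of processing, maintaining $|\sigma(x)|=n_x$ and
$\mu(\sigma(x))=m(x)$. The conjunct for $x$ provides $j\in\N$ with
$n_x=|\sigma(rtv)|+j\,|\sigma(s)|$, and we put
\[
  \sigma(x)=\sigma(rs^jtv).
\]
This word has length $n_x$ and satisfies the definition of $x$. By the test in
step~1, its matrix is $m(rs^jtv)=m(rtv)=m(x)$. By the test in step~2, it
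therefore satisfies the regular constraints on $x$.

Conversely, let $\sigma$ solve $T$ and $S$. We choose the guesses so as to
maintain $m(x)=\mu(\sigma(x))$. On reaching $x\in B^*v$, pick $w\in B^*$ with
$\sigma(x)=\sigma(wv)$. On $B^*$, the morphism $m$ equals $\mu\circ\sigma$ and
so takes at most $N$ values. Guess the words $r,s,t$ that Lemma~\ref{lm:pump}
provides for $m$ and $w$. Then $m(rs)=m(r)$ and
$m(x)=m(rtv)=m(wv)=\mu(\sigma(x))$, so both tests succeed. Counting blocks, we
have $|w|\in|rt|+|s|\,\N$. Multiplying by the common length of the blocks under
$\sigma$ and adding $|\sigma(v)|$ gives
$|\sigma(x)|\in|\sigma(rtv)|+|\sigma(s)|\,\N$, which is the conjunct for $x$.
\end{proof}

\section{Decidability and Complexity}
\label{sec:main}

We can now prove the two statements of Lin and Majumdar together.

\begin{theorem}[{\cite[Theorems 5.4 and 5.8]{LM21}}]\label{th:main}
Satisfiability of regular-oriented word equations with length constraints is in
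NP with a PAD oracle. With both length constraints and regular constraints, it
is in PSPACE with a PAD oracle. Both problems are in NEXP.
\end{theorem}

\begin{proof}
Let $(E,S,\theta)$ be an instance, and let $V$ contain all variables that it
mentions. Replace each occurrence of a constant $a$ in $E$ by a fresh variable,
constrained to $\{a\}$ by an NFA with two states and one transition. The new
variables are private, so the equation is still regular-oriented. Compute a
solved form by Proposition~\ref{pr:solved}, and from it a formula $\psi$ by
Proposition~\ref{pr:pad}. By these propositions, the instance is satisfiable if
and only if $\psi\wedge\theta$ is satisfiable for some run. It remains to choose
$N$.

If the instance has no regular constraints, then the only automata are those for
the constants, and they have no path of length two. So $\mu$ maps all words of
length at least two to the zero matrix, and we may take $N=|A|+2$. Every run
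then takes polynomial time and needs one oracle query.

In general, take $N=2^{|Q|^2}$. Every run then uses polynomial space and at most
exponential time, and $\psi$ has polynomial size. By Savitch's theorem
$\mathrm{NPSPACE}=\mathrm{PSPACE}$ \cite{Sav70}, we can decide in deterministic
polynomial space whether a given formula is a possible output. We enumerate all
formulas $\psi$ within the size bound, and query the oracle on
$\psi\wedge\theta$ for those that are.

For the NEXP bound, perform one run and apply the NEXP algorithm for PAD to the
polynomial-size formula $\psi\wedge\theta$.
\end{proof}

\begin{remark}\label{rm:quant}
The complexity bounds concern existential length constraints, as they do in
\cite[Theorem~5.2]{LM21}. This is unavoidable, since full Presburger arithmetic
is not in NEXP \cite{FR74}. Decidability holds for an arbitrary Presburger
formula $\theta$, by eliminating its quantifiers first.
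\end{remark}

Lin and Majumdar showed that, with regular constraints, the length abstraction
of a regular-oriented equation need not be Presburger-definable. At the end of
\cite[Section~5]{LM21} they ask whether this can happen without regular
constraints. Our example shows that it can.

\begin{proposition}
For distinct constants $a,b$, the length abstraction of $axy=ybz$ is given by
$|x|=|z|$ and $(|x|+1)\nmid|y|$. It is not Presburger-definable.
\end{proposition}

\begin{proof}
The solutions in Example~\ref{ex:run} have $|x|=|z|=|f|+|g|+1$ and
$|y|=k(|x|+1)+|f|+1$, so they realise every such triple. Conversely, any
solution $\sigma$ has $|\sigma(x)|=|\sigma(z)|$, and $\sigma(y)$ is a prefix of
a power of $\sigma(ax)$, as in Lemma~\ref{lm:step}(b). If $|\sigma(ax)|$ divided
$|\sigma(y)|$, then $\sigma(y)$ would be a power of $\sigma(ax)$. Cancelling it
would give $\sigma(ax)=\sigma(bz)$, which is impossible. Finally, Presburger
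arithmetic is closed under negation and cannot define divisibility.
\end{proof}

\section{Conclusion}

Regular-oriented equations are decidable under length and regular constraints
because a shared variable can be eliminated in a single step that shortens the
equation. Orientedness is used only to ensure that the word rotated in this step
consists of private variables. What remains is a solved form with linearly many
definitions, each of which contributes one divisibility constraint.

It is natural to ask which larger classes have solved forms of this kind. For an
equation such as $xy=yx$, the rotated word contains a shared variable, and
cutting that variable cancels the gain in length. One may also ask whether the
PAD oracle is needed when there are no regular constraints, that is, whether the
first problem in Theorem~\ref{th:main} is in NP.

\end{document}
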